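\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Dm}{|\nabla|}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

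\title[Global flows with random diffusion: a short proof]{A short proof of global existence for aggregation equations and other flows with random diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenzweig and Staffilani proved that a wide class of active scalar equations on $\R^d$, including aggregation and generalized SQG equations, have global solutions with quantifiable probability once a random diffusion is added, and that a Gevrey-type Fourier-Lebesgue norm of the solution decreases. We give a short, self-contained proof of their theorem. A single contraction on the whole time half-line replaces the local theory and the continuation argument, and a single elementary convolution inequality supplies every nonlinear estimate. The proof also removes the upper bound on the integrability exponent and gives an exponential rate of decay.
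\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Patlak-Keller-Segel equation
\begin{equation}
\p_t\theta=\dv(\theta\nabla\g\ast\theta)+\nu\Delta\theta,\qquad \g(x)=\tfrac{1}{2\pi}\log|x|,\quad x\in\R^2,
\end{equation}
describes a competition between aggregation and diffusion. Nonnegative solutions are global exactly when their mass is at most $8\pi\nu$ (see \cite{JL1992,Wei2018}). Without diffusion, every nontrivial localized smooth density breaks down in finite time. This makes the equation a natural test of whether noise can prevent singularities.

Following work of Glatt-Holtz and Vicol \cite{GhV2014} on linear multiplicative noise, Buckmaster, Nahmod, Staffilani, and Widmayer \cite{BNSW2020} showed that a \emph{random diffusion} yields global solutions of the periodic inviscid SQG equation with high probability. Rosenzweig and Staffilani \cite{RS2023} extended this to a general class of flows on $\R^d$, which contains the inviscid aggregation equation above. Later, Aryan, Rosenzweig, and Staffilani \cite{ARS2023} proved convergence to equilibrium on the torus, and Hu, Lin, and Liu \cite{HLL2024} treated the inviscid primitive equations.

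The proofs in \cite{BNSW2020,RS2023,ARS2023,HLL2024} share three stages: a local existence theorem, an energy estimate that presupposes more regularity than the local theorem provides, and an iteration that gives up part of the Gevrey radius at each step to bridge this difference. In \cite{RS2023}, each of the first two stages also needs its own frequency decomposition and its own system of constraints on the exponents.

\begin{ques}\label{ques}
Can the global solutions of \cite{RS2023} be constructed in one step, from one nonlinear estimate?
\end{ques}

\subsection{Problem formulation}
Let $0<\ga<d+1$, let $\M$ be a constant $d\times d$ matrix, and let $\g$ be a tempered distribution on $\R^d$ for which $\widehat{\nabla\g}$ is a locally integrable function of size $O(|\xi|^{1-\ga})$. After moving a constant factor from $\g$ to $\M$, we may assume that
\begin{equation}\label{eq:g}
|\widehat{\nabla\g}(\xi)|\leq|\xi|^{1-\ga}.
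\end{equation}
The model of \cite{RS2023} is the It\^o equation
\begin{equation}
\p_t\theta+\dv(\theta\M\nabla\g\ast\theta)=\nu(1+\Dm^s)\theta\dot W,
\end{equation}
driven by a standard real Brownian motion $W$. Time is written as a superscript. With $\Gamma^t\coloneqq e^{-\nu W^t(1+\Dm^s)}$, It\^o's formula formally leads to the following equation for $\mu\coloneqq\Gamma\theta$:
\begin{equation}\label{eq:rpde}
\p_t\mu+\frac{\nu^2}{2}(1+\Dm^s)^2\mu=-B^t(\mu,\mu),\qquad B^t(f,h)\coloneqq\dv\Gamma^t\big((\Gamma^t)^{-1}f\,\M\nabla\g\ast(\Gamma^t)^{-1}h\big).
\end{equation}
As in \cite{RS2023}, the object of study is \eqref{eq:rpde}, for a fixed continuous path in the event
\begin{equation}
\Omega_{\al,\be,\nu}\coloneqq\{\nu W^t\leq\phi^t\ \text{for all } t\geq0\},\qquad \phi^t\coloneqq\al+\be t.
\end{equation}
This event has probability $1-e^{-2\al\be/\nu^2}$ \cite[Proposition 6.8.1]{Resnick1992}. Probability plays no further role.

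We use the norms of \cite{RS2023}. Write $\|\mu\|_{\hat W^{m,p}}\coloneqq\|\jp{\cdot}^m\hat\mu\|_{L^p}$ and, given exponents $r,\sigma_r$ (and $q,\sigma_q$ when $\ga>1$), put
\begin{equation}
\|\mu\|_{\X_a}\coloneqq\|e^{a(1+\Dm^s)}\mu\|_{\hat W^{\sigma_rs,r}}+\indic_{\ga>1}\|e^{a(1+\Dm^s)}\mu\|_{\hat W^{\sigma_qs,\frac{2q}{q-1}}},\qquad a\geq 0.
\end{equation}
A \emph{solution} of \eqref{eq:rpde} on $[0,T]$ is a function $\mu\in C([0,T];\X_0)$ such that
\begin{equation}\label{eq:class}
\sup_{0\leq t\leq T}\|\mu^t\|_{\X_{\phi^t}}<\infty
\end{equation}
and
\begin{equation}\label{eq:mild}
\mu^t=e^{-\frac{\nu^2t}{2}(1+\Dm^s)^2}\mu^0-\int_0^te^{-\frac{\nu^2(t-\tau)}{2}(1+\Dm^s)^2}B^\tau(\mu^\tau,\mu^\tau)\,d\tau .
\end{equation}
It is \emph{global} if this holds for every $T$. An exponential weight such as \eqref{eq:class} is needed to give meaning to $(\Gamma^t)^{-1}\mu^t$ when $W^t>0$. Uniqueness in \cite[Proposition 3.1]{RS2023} is likewise proved among mild solutions carrying the weight $\phi^t$.

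\subsection{Statement of main results}
Throughout, we set
\begin{equation}
\ka\coloneqq\max\{1,2-\ga\}\in[1,2).
\end{equation}
This is the number of derivatives lost in the nonlinearity.

\begin{thm}\label{thm:main}
Let $d\geq1$, $0<\ga<d+1$, $\frac\ka2<s\leq1$, $1\leq r<\infty$, and
\begin{equation}\label{eq:sigma}
\sigma_rs>d\Big(1-\frac1r\Big)+\ka-1.
\end{equation}
If $\ga>1$, let also $1<q<\frac{d}{\ga-1}$ and $\sigma_q\geq0$. There is a constant $C>0$, depending only on these parameters, with the following property.

Let $\al,\be,\nu>0$ with $\be<\frac{\nu^2}{2}$, let $\ep\geq0$, and suppose that
\begin{equation}\label{eq:small}
\|\mu^0\|_{\X_{\al+\ep}}<\frac{\nu^2-2\be}{C|\M|}.
\end{equation}
Then for every path in $\Omega_{\al,\be,\nu}$, equation \eqref{eq:rpde} has a unique global solution $\mu\in C([0,\infty);\X_0)$ with initial datum $\mu^0$, and
\begin{equation}\label{eq:decay}
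\|\mu^t\|_{\X_{\phi^t+\ep}}\leq e^{-\frac{\nu^2-2\be}{4}(t-t')}\|\mu^{t'}\|_{\X_{\phi^{t'}+\ep}}\qquad\forall\,0\leq t'\leq t.
\end{equation}
Unless $\mu^0=0$, the function $t\mapsto\|\mu^t\|_{\X_{\phi^t+\ep}}$ is strictly decreasing on $[0,\infty)$.
\end{thm}

\begin{remark}
Theorem \ref{thm:main} contains both cases, $\ga\leq1$ and $\ga>1$, of \cite[Theorem 1.2]{RS2023} (numbering refers to the September 2021 arXiv version). Our condition on $s$ is the one required by the proof given there. The restriction $r\leq r_0$ is gone, and ``sufficiently large'' Sobolev indices are made explicit. The endpoint $r=\infty$ is covered in Remark \ref{rem:infty}. For $\ga>1$, the solution space in the cited statement is printed with the exponent $q$. We read this as $\frac{2q}{q-1}$, in agreement with the hypothesis, the proof, and Remark 1.3 of that paper.
\end{remark}

\begin{remark}
Exponential decay was proved on the torus in \cite{ARS2023}, where its analogue on $\R^d$ is anticipated. Strict monotonicity does not follow from \eqref{eq:decay} alone: one has to exclude $\mu^0=0$ and to know that a nonzero solution never reaches zero. This point is not discussed in \cite{RS2023}, and we supply the argument.
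\end{remark}

\subsection{Comments on proof}
Two observations answer Question \ref{ques}.

The first is that the Sobolev weight should be passed to the factor of higher frequency in the nonlinearity. The local theory of \cite{RS2023} absorbs all $\sigma_rs+1$ derivatives with the semigroup, which forces $\sigma_r$ and $r$ to be small and makes it necessary to recover the regularity afterwards. With the tame estimate of Lemma \ref{lem:tame}, the semigroup absorbs only $\ka<2s$ derivatives, whatever $\sigma_r$ and $r$ may be. The resulting kernel is integrable on $(0,\infty)$, so the contraction closes globally in time, in the norm of the theorem.

The second is that the inequality $\be<\frac{\nu^2}{2}$ leaves room to solve the equation with a Gevrey radius growing \emph{faster} than $\phi^t$. At the radius $\phi^t+\ep$, the solution then has derivatives of all orders for $t>0$. The energy computation is therefore legitimate at once, and no iteration is needed. Lemma \ref{lem:tame} is used at three values of the Sobolev index: one for existence and uniqueness, one for decay, and one for nonvanishing.

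The individual tools are known. The change of unknown and the absorption of $\Gamma$ by a Gevrey weight come from \cite{BNSW2020}, where the weights are modeled on Foias and Temam \cite{FT1989}. The function spaces and the weighted $L^p$ energy come from \cite{RS2023}; compare Lei and Lin \cite{LL2011} for $p=1$. The contraction is the small-data scheme of Fujita and Kato \cite{FK1964}. Building a growing exponential weight into such a scheme is familiar for deterministic equations \cite{DR1988,BS2007,Bae2015,ALN2022}, and Lemma \ref{lem:tame} is a product estimate of the usual Moser type. The nonvanishing proof is a backward uniqueness argument in the tradition of Lax \cite{Lax1956} and Agmon and Nirenberg \cite{AN1963}. No result from these works is used as an input.

\subsection{Organization of article}
Section \ref{sec:pre} fixes notation and records one embedding. Section \ref{sec:gwp} proves the bilinear estimate and global well-posedness. Section \ref{sec:mon} proves monotonicity and concludes.

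\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The hypotheses of Theorem \ref{thm:main} on the parameters are in force from now on. We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, $\jp{\xi}=(1+|\xi|^2)^{1/2}$, and $\La(\xi)\coloneqq1+|\xi|^s$. Since $s\leq1$ and $\jp{\cdot}$ is $1$-Lipschitz,
\begin{equation}\label{eq:elem}
\La(\xi)\leq\La(\xi-\eta)+\La(\eta),\qquad\jp{\xi}^s\leq\La(\xi),\qquad\jp{\xi}\leq\jp{\xi-\eta}+|\eta|.
\end{equation}

All estimates take place in frequency space. Let $\Ic$ consist of the pair $(\sigma_rs,r)$ and, if $\ga>1$, the pair $(\sigma_qs,\frac{2q}{q-1})$. For a function $f$ of $\xi$, define
\begin{equation}
\|f\|_{n,p}\coloneqq\|\jp{\cdot}^nf\|_{L^p},\qquad\|f\|_X\coloneqq\sum_{(m,p)\in\Ic}\|f\|_{m,p},
\end{equation}
so that $\|\mu\|_{\X_a}=\|e^{a\La}\hat\mu\|_X$. Every $(m,p)\in\Ic$ satisfies $m\geq\ka-1\geq0$. Functions of $(t,\xi)$ are taken jointly measurable, and identities between them hold for every $t$ and almost every $\xi$.

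\subsection{Sobolev embedding}
The next lemma is the only place where the two cases $\ga\leq1$ and $\ga>1$ differ.

\begin{lemma}\label{lem:emb}
There is a constant $C_0$ such that $\int_{\R^d}(1+|\eta|^{1-\ga})|f(\eta)|\,d\eta\leq C_0\|f\|_X$.
\end{lemma}

\begin{proof}
We have
\[
1+|\eta|^{1-\ga}\leq2\jp{\eta}^{\ka-1}+\indic_{\ga>1}\indic_{|\eta|<1}|\eta|^{1-\ga}.
\]
By \eqref{eq:sigma}, $\jp{\cdot}^{\ka-1-\sigma_rs}\in L^{\frac{r}{r-1}}$, so H\"older's inequality bounds the contribution of the first term by a multiple of $\|f\|_{\sigma_rs,r}$. The second term is in $L^q$ because $q(\ga-1)<d$. Having bounded support, it is also in $L^{\frac{2q}{q+1}}$, so its contribution is at most a multiple of $\|f\|_{0,\frac{2q}{q-1}}$.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}
Fix a path in $\Omega_{\al,\be,\nu}$ and set
\begin{equation}
\de\coloneqq\frac{\nu^2-2\be}{4},\qquad E\coloneqq\|\mu^0\|_{\X_{\al+\ep}}.
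\end{equation}

\begin{prop}\label{prop:gwp}
There is a constant $C$, depending only on the parameters listed in the first paragraph of Theorem \ref{thm:main}, such that if \eqref{eq:small} holds, then \eqref{eq:rpde} has a unique global solution with datum $\mu^0$. It satisfies
\begin{equation}\label{eq:fast}
\|\mu^t\|_{\X_{\phi^t+\ep+\de t}}\leq2E\qquad\forall\,t\geq0.
\end{equation}
\end{prop}

\subsection{Gevrey weights and the bilinear estimate}
By a \emph{radius} we mean a function $a^t=a^0+bt$ with $a^0\geq\al$ and $\be\leq b\leq\be+\de$. Taking the Fourier transform of \eqref{eq:mild} and multiplying by $e^{a^t\La}$, we see that \eqref{eq:mild} is equivalent to the following equation for $u^t\coloneqq e^{a^t\La}\hat\mu^t$:
\begin{equation}\label{eq:u}
u^t=e^{-t\la}u^0+\int_0^te^{-(t-\tau)\la}N^\tau(u^\tau,u^\tau)\,d\tau.
\end{equation}
Here $\la\coloneqq\frac{\nu^2}{2}\La^2-b\La$ and
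\[
N^t(f,h)(\xi)\coloneqq\frac{-i}{(2\pi)^d}\int_{\R^d}e^{-(a^t-\nu W^t)(\La(\xi-\eta)+\La(\eta)-\La(\xi))}\big(\xi\cdot\M\widehat{\nabla\g}(\eta)\big)f(\xi-\eta)h(\eta)\,d\eta.
\]
Since $a^t\geq\phi^t\geq\nu W^t$, the exponential in the integrand is at most $1$ by \eqref{eq:elem}. Thus, for every radius,
\begin{gather}
|N^t(f,h)(\xi)|\leq|\M|\int_{\R^d}|\xi||\eta|^{1-\ga}|f(\xi-\eta)||h(\eta)|\,d\eta,\label{eq:N}\\
\la(\xi)\geq\Big(\frac{\nu^2}{2}-b\Big)\La(\xi)^2\geq\de\jp{\xi}^{2s}.\label{eq:la}
\end{gather}

\begin{lemma}\label{lem:tame}
There is a constant $K$, depending only on $C_0$, $\ka$, and $\Ic$, such that for every radius, every $(m,p)\in\Ic$, and every $n\in[m,m+\ka]$,
\begin{equation}\label{eq:tame}
\|N^t(f,h)\|_{n-\ka,p}\leq K|\M|\big(\|f\|_{n,p}\|h\|_X+\|f\|_X\|h\|_{n,p}\big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $0\leq n-\ka+1\leq n$. We claim that
\begin{equation}\label{eq:pointwise}
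\jp{\xi}^{n-\ka+1}|\eta|^{1-\ga}\leq2^n\big(\jp{\xi-\eta}^n|\eta|^{1-\ga}+\jp{\eta}^n\big).
\end{equation}
If $|\eta|\leq\jp{\xi-\eta}$, then $\jp{\xi}\leq2\jp{\xi-\eta}$ and the first term on the right suffices. Otherwise $|\eta|>1$ and $\jp{\xi}\leq2|\eta|$, so the left side is at most $2^n|\eta|^{n+2-\ga-\ka}\leq2^n\jp{\eta}^n$. This proves the claim. Inserting \eqref{eq:pointwise} in \eqref{eq:N} and using Young's inequality $L^p\ast L^1\subset L^p$ gives
\[
\|N^t(f,h)\|_{n-\ka,p}\leq2^n|\M|\big(\|f\|_{n,p}\||\cdot|^{1-\ga}h\|_{L^1}+\|f\|_{L^1}\|h\|_{n,p}\big),
\]
and Lemma \ref{lem:emb} finishes the proof.
\end{proof}

\subsection{Contraction mapping argument}
Put $G(t)\coloneqq(2/t)^{\frac{\ka}{2s}}e^{-t/2}$. Since $\ka<2s$, the constant $C_1\coloneqq1+\int_0^\infty G$ is finite. From \eqref{eq:la} and the inequality $y^{\frac{\ka}{2s}}e^{-y}\leq1$ at $y=\frac12\de t\jp{\xi}^{2s}$, we get
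\begin{equation}\label{eq:heat}
\jp{\xi}^\ka e^{-t\la(\xi)}\leq G(\de t).
\end{equation}
Minkowski's inequality, \eqref{eq:heat}, and \eqref{eq:tame} with $n=m$, summed over $\Ic$, now yield
\begin{equation}\label{eq:duh}
\Big\|\int_0^te^{-(t-\tau)\la}N^\tau(f^\tau,h^\tau)\,d\tau\Big\|_X\leq2K|\M|\int_0^tG(\de(t-\tau))\|f^\tau\|_X\|h^\tau\|_X\,d\tau.
\end{equation}
If $f,h$ are bounded in $X$, the integral on the left converges absolutely and is continuous in $t$ with values in $X$. Indeed, it is the time convolution of $\indic_{t>0}\jp{\xi}^\ka e^{-t\la}\in L^1(\R;L^\infty)$ with $\indic_{t>0}\jp{\xi}^{-\ka}N^t(f^t,h^t)$, which is bounded in $X$.

\begin{proof}[Proof of Proposition \ref{prop:gwp}]
Choose $C\coloneqq32KC_1$. Then \eqref{eq:small} reads
\begin{equation}\label{eq:rho}
\rho\coloneqq\frac{8KC_1|\M|E}{\de}<1.
\end{equation}

\emph{Existence.} Use the radius $a^t=\phi^t+\ep+\de t$ and $u^0=e^{(\al+\ep)\La}\hat\mu^0$. Let $(\Tc u)^t$ be the right side of \eqref{eq:u}. It defines a map of $C_b([0,\infty);X)$ to itself; write $\|\cdot\|$ for the supremum norm of this space. For $\|u\|,\|v\|\leq2E$, estimate \eqref{eq:duh} and the identity $N(u,u)-N(v,v)=N(u-v,u)+N(v,u-v)$ give
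\[
\|\Tc u\|\leq E+\rho E\leq2E,\qquad\|\Tc u-\Tc v\|\leq\rho\|u-v\|.
\]
So $\Tc$ has a fixed point $u$ with $\|u\|\leq2E$. Then $\hat\mu^t\coloneqq e^{-a^t\La}u^t$ is continuous in $X$ by dominated convergence, and $\mu$ is a global solution satisfying \eqref{eq:fast}.

\emph{Uniqueness.} Take two solutions on $[0,T]$ with the same datum, and use the radius $a^t=\phi^t$. By \eqref{eq:class}, the corresponding solutions $u,v$ of \eqref{eq:u} are bounded in $X$ by some $R$, so that
\[
\|u^t-v^t\|_X\leq4K|\M|R\int_0^tG(\de(t-\tau))\|u^\tau-v^\tau\|_X\,d\tau.
\]
Pick $\ell>0$ with $4K|\M|R\int_0^\ell G(\de\tau)\,d\tau\leq\frac12$. If $u=v$ on $[0,t_0]$, then the supremum of $\|u^t-v^t\|_X$ over $t\leq\min\{t_0+\ell,T\}$ is at most half of itself, and hence is zero. Starting from $t_0=0$, finitely many steps give $u=v$ on $[0,T]$.
\end{proof}

\section{Monotonicity}\label{sec:mon}
Let $\mu$ be the solution from Proposition \ref{prop:gwp}. In this section the radius is $a^t=\phi^t+\ep$, and
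\[
u^t\coloneqq e^{(\phi^t+\ep)\La}\hat\mu^t,\qquad F^t\coloneqq N^t(u^t,u^t).
\]

\begin{prop}\label{prop:mon}
\leavevmode
\begin{enumerate}
\item[(i)] For each $(m,p)\in\Ic$, the function $t\mapsto e^{\de t}\|u^t\|_{m,p}$ is nonincreasing on $[0,\infty)$.
\item[(ii)] If $u^0\neq0$, then $u^t\neq0$ for all $t\geq0$.
\end{enumerate}
\end{prop}

\subsection{Monotonicity of Gevrey norm}
By construction, $u^t$ is $e^{-\de t\La}$ times the fixed point of Section \ref{sec:gwp}. Hence $u\in C([0,\infty);X)$, $\|u^t\|_X\leq2E$, and
\begin{equation}\label{eq:smooth}
\sup_{t\geq t_0}\|u^t\|_{m+\ka,p}<\infty\qquad\forall\,t_0>0,\ (m,p)\in\Ic.
\end{equation}
Lemma \ref{lem:tame} and \eqref{eq:rho} give, for $(m,p)\in\Ic$ and $n\in[m,m+\ka]$,
\begin{equation}\label{eq:F}
\|F^t\|_{n-\ka,p}\leq2K|\M|\|u^t\|_X\|u^t\|_{n,p}\leq\frac\de2\|u^t\|_{n,p}.
\end{equation}
In particular, for almost every $\xi$, the function $t\mapsto F^t(\xi)$ is locally integrable. Representing $u$ by the right side of \eqref{eq:u}, we may therefore assume that $t\mapsto u^t(\xi)$ is locally absolutely continuous, with
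\begin{equation}\label{eq:ode}
\p_tu+\la u=F,\qquad\la\geq2\de\jp{\xi}^{\ka}.
\end{equation}
The lower bound is the first inequality in \eqref{eq:la} with $b=\be$.

\begin{proof}[Proof of Proposition \ref{prop:mon}(i)]
By \eqref{eq:ode}, the function $w^t\coloneqq e^{\de t}|u^t|$ satisfies
\[
\p_tw+\de\jp{\xi}^\ka w\leq e^{\de t}|F|.
\]
Multiply by $p\jp{\xi}^{mp}w^{p-1}$ and integrate over $[t',t]\times\R^d$, where $0<t'<t$. Set $n\coloneqq m+\frac\ka p$, so that $mp+\ka=np$ and $mp=n(p-1)+(n-\ka)$. H\"older's inequality and \eqref{eq:F} give
\[
\|w^t\|_{m,p}^p-\|w^{t'}\|_{m,p}^p\leq p\int_{t'}^t\|w^\tau\|_{n,p}^{p-1}\Big(e^{\de\tau}\|F^\tau\|_{n-\ka,p}-\de\|w^\tau\|_{n,p}\Big)d\tau\leq0.
\]
All terms are finite by \eqref{eq:smooth}. The case $t'=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mon}(ii)]
Suppose that $T>0$ is the first time at which $u^T=0$. By \eqref{eq:smooth} and the first inequality in \eqref{eq:F} with $n=m+\ka$, there is an $L$ with $\|F^t\|_X\leq L\|u^t\|_X$ on $[\frac T2,T]$. Fix $t_0\in[\frac T2,T)$ with $L(T-t_0)\leq\frac12$. For any $k>0$,
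\[
\p_t(e^{kt}u)+(\la-k)e^{kt}u=e^{kt}F.
\]
Solve this equation forward from $t_0$ where $\la(\xi)\geq k$, and backward from $u^T=0$ where $\la(\xi)<k$. In both cases the propagator is at most $1$, and so
\[
e^{kt}|u^t|\leq e^{kt_0}|u^{t_0}|+\int_{t_0}^Te^{k\tau}|F^\tau|\,d\tau\qquad\forall\,t\in[t_0,T].
\]
Taking $X$ norms, we find that $S\coloneqq\sup_{t_0\leq t\leq T}e^{kt}\|u^t\|_X$ obeys $S\leq e^{kt_0}\|u^{t_0}\|_X+\frac12S$. Thus $\|u^t\|_X\leq2e^{-k(t-t_0)}\|u^{t_0}\|_X$. Letting $k\to\infty$ shows that $u^t=0$ for $t_0<t<T$, contrary to the choice of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Existence and uniqueness are Proposition \ref{prop:gwp}. Since $\|\mu^t\|_{\X_{\phi^t+\ep}}=\|u^t\|_X$, summing Proposition \ref{prop:mon}(i) over $\Ic$ gives \eqref{eq:decay}. If $\mu^0\neq0$, this norm is positive at all times by Proposition \ref{prop:mon}(ii), and then \eqref{eq:decay} shows that it is strictly decreasing. \qed

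\begin{remark}\label{rem:infty}
The theorem remains true for $r=\infty$, with two changes to the proof. First, run the contraction among bounded maps $[0,\infty)\to X$ that are continuous on $(0,\infty)$. The solution $\mu$ is still continuous on $[0,\infty)$, because the Duhamel term is, and because $e^{-a^t\La}$ and $e^{-a^t\La-t\la}$ are continuous in $t\geq0$ with values in $L^\infty$, as $\al>0$. Second, for $p=\infty$ in Proposition \ref{prop:mon}(i), use \eqref{eq:F} with $n=m$ and \eqref{eq:ode} to get
\[
\jp{\xi}^me^{\de\tau}|F^\tau|\leq\tfrac12(\la-\de)\|w^\tau\|_{m,\infty}.
\]
Duhamel's formula for $e^{\de\tau}u^\tau$, started at $t'\geq0$, shows that $S'\coloneqq\sup_{t'\leq\tau\leq t}\|w^\tau\|_{m,\infty}$ is at most $\max\{\|w^{t'}\|_{m,\infty},\frac12S'\}$. Hence $S'\leq\|w^{t'}\|_{m,\infty}$.
\end{remark}

\end{document}
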